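\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathcal]{eucal}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Fact}[Prop]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\secref#1{\S\ref{#1}}
\def\C{{\mathbb C}} \def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}}
\def\A{{\mathbb A}} \def\K{{\mathbb K}} \def\M{{\mathbb M}}
\def\B{{\mathbb B}}
\def\cB{{\mathcal B}} \def\cF{{\mathcal F}} \def\cL{{\mathcal L}}
\def\cO{{\mathcal O}} \def\cP{{\mathcal P}} \def\cW{{\mathcal W}}
\def\e{\varepsilon} \def\vxi{{\boldsymbol\xi}}
\def\poly{\operatorname{poly}} \def\dist{\operatorname{dist}}
\def\codim{\operatorname{codim}}

\begin{document}

\title{Point counting for foliations by algebraic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

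\begin{abstract}
  Binyamini proved that a ball $\cB$ in a leaf of a foliation over a
  number field meets a variety $V$ of complementary dimension in a
  number of points polynomial in the degree and log-height of $V$ and
  in $\log\dist^{-1}(\cB,\Sigma_V)$, where $\Sigma_V$ is the locus of
  improper intersections. He obtained a similar bound for coverings of
  $\cB\cap V$ by Weierstrass polydiscs, and deduced a polylogarithmic
  counting theorem for algebraic points.

  We give a short proof of these three results. By induction on
  $\dim V$ we show that the part of $\cB$ very close to $V$ lies, in
  the time coordinates, near an algebraic variety of the expected
  dimension and of polynomial degree. The geometric bounds then follow
  from the theorems of Rouch\'e and B\'ezout. The argument needs no
  multiplicity estimates, multiplicity operators or value distribution
  theory, and no induction on the dimension of the foliation.
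\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This paper gives a new proof of the three main theorems of Binyamini's
paper~\cite{bin:foliations}. They bound the number of intersections of
a leaf with a variety (Theorem~\ref{thm:zeros}), the number of
Weierstrass polydiscs needed to cover such an intersection
(Theorem~\ref{thm:cover}), and the number of algebraic blocks needed to
cover the algebraic points in its image (Theorem~\ref{thm:count}).

We recall the statements below, and list in~\secref{sec:prelim} the
standard results that we use. The new ingredient is the approximation
result of~\secref{sec:approx}. Theorems~\ref{thm:zeros}
and~\ref{thm:cover} are deduced from it in~\secref{sec:main-proofs},
and Theorem~\ref{thm:count} in~\secref{sec:count-proof}. No result
of~\cite{bin:foliations} is assumed.

\subsection{Setup}

Our notation mostly follows~\cite{bin:foliations}.

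\subsubsection{The variety}

Fix a number field $\K\subset\C$ and an irreducible variety
$\M\subset\A^N_\K$. Varieties are identified with their complex points,
and subvarieties of $\M$ are closed and defined over $\K$. We write
$|\cdot|$ and $\dist$ for the Euclidean norm and distance, with
$\dist(p,\emptyset)=\infty$, and put $\B_R:=\{p\in\M:|p|<R\}$.

\subsubsection{The foliation}

Fix rational vector fields $\vxi=(\xi_1,\dots,\xi_n)$ on $\M$ which
commute and are independent at the generic point. They are given by
\emph{presentations} $\xi_i=v_i/q$, where the $v_i$ are polynomial
vector fields on $\A^N_\K$ and $q$ is a polynomial over $\K$. We allow
a finite list of presentations, so that the polar locus is the set of
common zeros in $\M$ of the denominators. For polynomial fields one
takes $q=1$.

The singular locus $\Sigma_\cF$ consists of the poles and the points
where the $\xi_i$ are dependent. For $p\in\M\setminus\Sigma_\cF$ the
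flows define a germ
\begin{equation}\label{eq:flow}
  \phi_p(x):=e^{x_1\xi_1}\cdots e^{x_n\xi_n}(p),\qquad x\in(\C^n,0),
\end{equation}
whose image $\cL_p$ is the germ of the leaf at $p$.

\subsubsection{Balls and polydiscs}

The open ball of radius $r$ centered at the origin is denoted $B_r$.
For a ball or polydisc $U$, the concentric copies of half and twice the
size are denoted $U^2$ and $U^{1/2}$. A \emph{$\vxi$-ball} of radius
$r$ is the image $\cB=\phi(B)$ of $B=B_r$ under a holomorphic
continuation $\phi$ of some $\phi_p$, and $\cB^2:=\phi(B^2)$. We always
work in the coordinates $x$, so that $\cB\cap V$ is regarded as the
analytic set $\phi^{-1}(V)\subset B$.

\subsubsection{Degrees and heights}

The height $h(\cdot)$ is the absolute logarithmic Weil height, and the
height of a vector is the largest height of an entry. The \emph{size}
of a system of polynomials is the maximum of their number, their
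degrees and the heights of their coefficients. The size of a
pure-dimensional variety is the maximum of its degree and the height of
its Chow coordinates, scaled so that one of them is $1$. For a general
variety we take the maximum over its pure-dimensional parts. We write
$\delta_V$ for the largest of $[\K:\Q]$, the size of $\M$ and the size
of $V$. We define $\delta_\Phi$ for a polynomial map $\Phi$, and
$\delta_\vxi$ for the list of presentations, in the same way.

\subsubsection{The unlikely intersection locus}

For a subvariety $V\subset\M$ and $0\le m\le n$ put
\[
  \Sigma_m(V):=\Sigma_\cF\cup
  \{p\in\M\setminus\Sigma_\cF:\dim(V\cap\cL_p)>m\}.
\]
If $V$ has pure codimension at most $n$ in $\M$, put
$\Sigma_V:=\Sigma_{n-\codim V}(V)$.

\subsubsection{Weierstrass polydiscs}

Let $X\subset B$ be analytic of pure dimension $m$, and let
$(z,w)\in\C^m\times\C^{n-m}$ be unitary coordinates on $\C^n$. A
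\emph{Weierstrass polydisc} for $X$ is a polydisc
$\Delta=\Delta_z\times\Delta_w$ with $\bar\Delta\subset B$ such that
$X$ misses $\bar\Delta_z\times\partial\Delta_w$. The set $X\cap\Delta$
is then a ramified cover of $\Delta_z$, and $e(X,\Delta)$ is its number
of sheets.

\subsubsection{Asymptotic notation}

The constants in $O(\cdot)$ and the polynomials in $\poly(\cdot)$ are
effective. They depend only on $N$ and, for Theorem~\ref{thm:count}, on
the integer $\ell$ appearing there. An argument of $\poly(\cdot)$ which
is less than $1$ is to be replaced by $1$.

\subsection{Statement of the main results}

In all three theorems $V\subset\M$ is a subvariety and $\cB$ is a
$\vxi$-ball which has radius at most $R$ and lies in $\B_R$.

\begin{Thm}\label{thm:zeros}
  Counting with multiplicities,
  \[
    \#(\cB^2\cap V)=
    \poly(\delta_\vxi,\delta_V,\log R,\log\dist^{-1}(\cB,\Sigma_0(V))).
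  \]
\end{Thm}

For $\codim V=n$ this is \cite[Theorem~1]{bin:foliations}, and in
general it is the corollary following that theorem. The multiplicity at
$x$ may be taken to be the colength, or the Hilbert-Samuel
multiplicity, of the ideal $\phi^*I(V)\subset\cO_x$. We only use that
it does not exceed the multiplicity of $x$ as an isolated common zero
of any $n$ elements of this ideal.

\begin{Thm}[\protect{\cite[Theorem~2]{bin:foliations}}]\label{thm:cover}
  If $V$ has pure codimension at most $n$, then $\cB^2$ is covered by
  the halves $\Delta_\alpha^2$ of Weierstrass polydiscs $\Delta_\alpha$
  for $\cB\cap V$, whose number and whose degrees
  $e(\cB\cap V,\Delta_\alpha)$ are
  \[
    \poly(\delta_\vxi,\delta_V,\log R,\log\dist^{-1}(\cB,\Sigma_V)).
  \]
\end{Thm}

\subsection{Counting algebraic points}

Let $\Phi:\M\to\C^\ell$ be a polynomial map over $\K$, and put
\[
  A(g,h):=\{y\in\Phi(\cB^2\cap V):[\Q(y):\Q]\le g,\ h(y)\le h\}.
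\]
For an irreducible variety $\cW\subset\C^\ell$, a point $p\in\M$
belongs to $\Sigma(V,\cW)$ if $\Phi$ fails to be finite on the germ
$V\cap\cL_p$, or if the image of this germ contains an analytic
component of the germ of $\cW$ at $\Phi(p)$. The points of
$\Sigma_\cF$, where there is no leaf, are also counted in
$\Sigma(V,\cW)$, as they are implicitly
in~\cite[\S6.2]{bin:foliations}.

\begin{Thm}[\protect{\cite[Theorem~3]{bin:foliations}}]\label{thm:count}
  For every $\e>0$ the set $A(g,h)$ is covered by irreducible
  $\Q$-varieties $\cW_\alpha\subset\C^\ell$ satisfying
  $\dist(\cB,\Sigma(V,\cW_\alpha))<\e$, whose number and whose sizes
  are
  \[
    \poly(\delta_\vxi,\delta_V,\delta_\Phi,g,h,\log R,\log\e^{-1}).
  \]
\end{Thm}

\subsection{Comparison with earlier work}

To our knowledge the only previous proof for general $n$ is the one
in~\cite{bin:foliations}, which builds on the case $n=1$ studied
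in~\cite{bin:zeros}. It establishes Theorems~\ref{thm:zeros}
and~\ref{thm:cover} by a joint induction on $n$, using the following
tools.
\begin{enumerate}
\item The multiplicity estimate of Gabrielov and Khovanskii~\cite{gk}.
\item The multiplicity operators of Binyamini and
  Novikov~\cite{bn:mult-ops}, with quantitative forms of their lower
  bounds.
\item Jensen's formula for analytic resultants, and Crofton's formula.
\item Two general position constructions, which reparametrize the
  leaves and replace $V$ by a complete intersection without creating
  unlikely intersections.
\item Brownawell's Diophantine \L ojasiewicz
  inequality~\cite{brownawell}, and standard bounds for heights of
  varieties.
\end{enumerate}
Of these we keep only the last. In particular we never need equations
for $\Sigma_V$, or even the fact that it is algebraic. We claim no
improvement in the exponents.

Several ideas in our proof come from elsewhere. Estimating the geometry
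of a map through its Taylor polynomial is Yomdin's
method~\cite{yomdin}. Its combination with the theorems of Rouch\'e and
B\'ezout is used by Buhovsky, Polterovich, Polterovich, Shelukhin and
Stojisavljevi\'c~\cite{bppss} to count zeros in the bounded components
of a sublevel set. Cutting an irreducible variety by a derivative of
one of its equations is the basic step in Nesterenko's multiplicity
estimates~\cite{nesterenko}. Binyamini and Salant~\cite{bs:sharp} use
an archimedean version of that step to get sharp zero bounds for a
single vector field with a D-property. Our alternation of Jacobians and
radicals also resembles Kohn's algorithm~\cite{kohn}.

Finding Weierstrass polydiscs by counting small balls goes back to
Binyamini and Novikov~\cite{bn:wilkie}, and
in~\cite[\S3]{bin:foliations} the balls are counted by volume. We use a
one-step probabilistic variant. Finally,
\secref{sec:count-proof} is not new in substance. It is a compact
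version of~\cite[\S6]{bin:foliations}, which combines Weierstrass
division as in~\cite{bn:wilkie} with the auxiliary polynomials of
Wilkie~\cite{wilkie} and Habegger~\cite{habegger}.

\subsection{Sketch of the proof}

Suppose that $V$ is cut out by $P=(P_1,\dots,P_n)$ and that
$F:=P\circ\phi$ is bounded by $1$. If $|F|\ge e^{-L}$ on the boundary
of a polydisc well inside $B$, then $F$ has as many zeros in the
polydisc as its Taylor polynomial of degree $O(L)$, hence $O(L^n)$
zeros. So the task is to show that, for some polynomially bounded $L$,
the set where $\phi$ is $e^{-L}$-close to $V$ is thin enough to be
avoided by such a boundary.

\subsubsection{Approximation}

An irreducible variety $Z\subset V$ which is everywhere tangent to the
foliation lies in the closure of $\Sigma_V$, so $\cB$ stays away from
it. Otherwise the tangencies lie in a smaller variety $Z'\subset Z$,
which we treat by induction. At a point far from $Z'$, suitable
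equations of $Z$ have a large Jacobian along the leaf. If the point is
also very close to $Z$, their Taylor polynomials have an isolated zero
nearby. There are only polynomially many such zeros.

\subsubsection{Choosing the polydisc}

When the expected dimension of the intersection is $m$, the same
argument replaces this finite set by an algebraic variety of dimension
$m$. The set $\bar\Delta_z\times\partial\Delta_w$ is a thickening of a
set of real codimension $2m+1$, so a random one stays away from that
variety.

\subsubsection{Two technical points}

If $V$ has too many equations we pass to linear combinations, and treat
their coefficients as additional coordinates on the leaf. The
coefficients are then chosen at random together with the polydisc.
Also, the bounds must not deteriorate when the radius of $\cB$ tends to
zero. In that case $\phi$ extends far beyond $B$ and its Taylor series
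converges correspondingly faster. We cover all radii at once by
measuring everything in powers of the rate of convergence $\lambda$.

\section{Preliminaries}
\label{sec:prelim}

From now on $\delta\ge\delta_\vxi$ is a parameter, which we may assume
to exceed any given constant.

\subsection{Heights and the \L ojasiewicz inequality}

A bounded number of sums, products, compositions and derivatives of
polynomials of size $\delta$ gives polynomials of size $\poly(\delta)$.
By Liouville's inequality, a nonzero algebraic number of degree at most
$g$ and height at most $h$ has modulus between $e^{-gh}$ and $e^{gh}$.
We also use the following standard bounds.

\begin{Fact}\label{fact:heights}
  The following hold over any number field of degree at most $\delta$.
  \begin{enumerate}
  \item A variety of size at most $\delta$ is the zero set of a system
    of size $\poly(\delta)$.
  \item The zero set of a system of size at most $\delta$ has size
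    $\poly(\delta)$. It has $\poly(\delta)$ irreducible components,
    each of size $\poly(\delta)$.
  \item If a coordinate projection of an irreducible variety of size at
    most $\delta$ is dense in a hypersurface, then this hypersurface
    has an irreducible equation of size $\poly(\delta)$.
  \end{enumerate}
\end{Fact}

Part~(1) is given by the equations of Chow and van der Waerden
\cite[Chapter~3, Corollary~2.6]{gkz}. Part~(2) is the arithmetic
B\'ezout inequality and part~(3) is the bound for the height of a
projection; see~\cite[\S\S1.2, 2.2]{kps}.

\begin{Fact}[Brownawell \protect{\cite{brownawell}}; see also
  \protect{\cite[\S1]{amoroso}}]\label{fact:brownawell}
  Let $P_1,\dots,P_s\in\Z[X_1,\dots,X_N]$ have degrees at most $D$,
  where $D\ge2$, and coefficients of modulus at most $e^\tau$. Let
  $Z\subset\C^N$ be their zero set. If $0<\theta\le1/2$,
  $|p|\le1/\theta$ and $\dist(p,Z)\ge\theta$, then
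  \[
    \log\max_j|P_j(p)|\ge-O\big(D^N(D+\tau+\log\theta^{-1})\big).
  \]
\end{Fact}

A primitive element transfers this to number fields.

\begin{Lem}\label{lem:loj}
  Let $Z$ be the zero set of a system $P_1,\dots,P_s$ over $\K$ of size
  at most $\delta$. If $0<\theta\le1/2$, $|p|\le1/\theta$ and
  $\dist(p,Z)\ge\theta$, then
  $\max_j|P_j(p)|\ge\theta^{\poly(\delta)}$.
\end{Lem}
\begin{proof}
  Let $c_1,\dots,c_u$ be the coefficients of the system. The field they
  generate has a primitive element $\gamma=\sum_i\nu^ic_i$ with $\nu$
  an integer in $[1,u\delta^2]$, because each pair of embeddings
  excludes at most $u$ values of $\nu$. Thus $h(\gamma)=\poly(\delta)$.
  Lagrange interpolation at the conjugates of $\gamma$ gives
  $P_j(X)=\tilde P_j(\gamma,X)$, with $\tilde P_j$ over $\Q$ of size
  $\poly(\delta)$. Adjoin the minimal polynomial of $\gamma$ to the
  $\tilde P_j$ and clear denominators. A zero of the new system either
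  lies in $\{\gamma\}\times Z$ or has another conjugate of $\gamma$ as
  its first coordinate. Such a conjugate is at distance at least
  $2^{-\poly(\delta)}$ from $\gamma$. Now apply
  Fact~\ref{fact:brownawell} at $(\gamma,p)$.
\end{proof}

\subsection{Complex geometry}
\label{sec:complex}

We use three classical theorems.

\emph{Rouch\'e's theorem} \cite[\S10.3]{chirka}. Let
$\Omega\subset\C^k$ be a ball or a polydisc, and let $f,\tilde f$ be
holomorphic maps from a neighborhood of $\bar\Omega$ to $\C^k$ with
$|f-\tilde f|<|f|$ on $\partial\Omega$. Then $f$ and $\tilde f$ have
the same finite number of zeros in $\Omega$, counted with
multiplicities.

\emph{B\'ezout's theorem} \cite[\S12.3]{fulton}. For $k$ polynomials of
degree at most $D$, the degrees of the irreducible components of their
zero set add up to at most $D^k$. In $k$ variables, so do the
multiplicities of the isolated zeros.

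\emph{The volume inequalities} \cite[\S\S14--15]{chirka}. Let $Y$ be a
complex affine variety of pure dimension $n$ and degree at most $E$.
The volume of $Y$ in a ball of radius $\rho$ centered on $Y$ lies
between $c_n\rho^{2n}$ and $Ec_n\rho^{2n}$, where $c_n=\pi^n/n!$. The
balls of radius $\eta/2$ around the points of a maximal
$\eta$-separated subset of $Y\cap B_2$ are disjoint. Hence for
$0<\eta\le1$,
\begin{equation}\label{eq:entropy}
  Y\cap B_2\text{ is covered by }O(E\eta^{-2n})
  \text{ balls of radius }\eta.
\end{equation}

\subsection{Charts}

\begin{Def}
  Let $0<\lambda\le1/2$. A \emph{$(\lambda,\delta)$-chart} is a
  holomorphic map $\psi:B_{2/\lambda}\to\M$ with
  $|\psi|\le\lambda^{-\delta}$, such that $\psi(B_1)$ misses
  $\Sigma_\cF$ and
  \[
    \partial\psi/\partial x_i=t\,\xi_i\circ\psi\quad\text{on }B_1,
    \qquad i=1,\dots,n,
  \]
  for a constant $t\in[\lambda^\delta,\lambda^{-\delta}]$.
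\end{Def}

If $Q$ is a system of size $\poly(\delta)$, then $f=Q\circ\psi$ is
bounded by some $M=\lambda^{-\poly(\delta)}\ge1$. Write $T_Df$ for the
Taylor polynomial of $f$ of degree $D$ at the origin. By Cauchy's
estimate on lines through the origin, the homogeneous term of degree
$j$ is at most $M\lambda^j$ on $B_2$. Therefore
\begin{equation}\label{eq:taylor}
  |f-T_Df|\le M\lambda^D\quad\text{on }B_2.
\end{equation}

\begin{Lem}\label{lem:chart}
  Let $\cB=\phi(B)\subset\B_R$ have radius $r\le R$, and suppose that
  $\log R$ and $\log\dist^{-1}(\cB,\Sigma_\cF)$ are at most $\delta$.
  For every $x_0\in B^2$, the map $x\mapsto\phi(x_0+rx/8)$ on $B_1$
  extends to a $(\lambda,\poly(\delta))$-chart for some $\lambda$.
\end{Lem}
\begin{proof}
  Put $p=\phi(x_0)$ and $t=r/8$. By Lemma~\ref{lem:loj}, applied to the
  equations of $\M$ together with the denominators, some presentation
  has $|q(p)|\ge2^{-\poly(\delta)}$. The fields $v_i/q$ are then
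  holomorphic and bounded by $2^{\poly(\delta)}$ on a ball of radius
  $2^{-\poly(\delta)}$ around $p$ in $\C^N$. By the existence theorem
  for differential equations there is
  $r_0=2^{-\poly(\delta)}\le1/2$ such that the map~\eqref{eq:flow},
  which continues $\phi(x_0+x)$, is holomorphic and bounded by $R+1$ on
  $B_{2r_0}$.

  If $t\ge r_0^2$, take $\lambda=1/2$ and note that
  $x_0+tB_4\subset B$. If $t<r_0^2$, take $\lambda=\sqrt t$ and note
  that $tB_{2/\lambda}=B_{2\lambda}\subset B_{2r_0}$.
\end{proof}

\section{Approximation by algebraic varieties}
\label{sec:approx}

In this section $0\le m<n$ and $k:=n-m$.

\subsection{The tangency locus}

\begin{Lem}\label{lem:tangency}
  Let $Z\subset\M$ be irreducible over $\K$ and of size at most
  $\delta$. Suppose that $Z$ is not contained in the Euclidean closure
  of $\Sigma_m(Z)$. Then, after reordering the $\xi_i$, there are a
  presentation $\xi_i=v_i/q$ and polynomials $Q_1,\dots,Q_k$ over $\K$
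  of size $\poly(\delta)$ vanishing on $Z$, such that
  \[
    J:=q\cdot\det(v_iQ_j)_{i,j=1}^k
  \]
  does not vanish identically on $Z$.
\end{Lem}
\begin{proof}
  Let $d=\dim Z$. We may assume that the coordinates $X_1,\dots,X_d$
  are algebraically independent on $Z$. For each $j>d$,
  Fact~\ref{fact:heights} gives an irreducible polynomial
  $P_j(X_1,\dots,X_d,X_j)$ of size $\poly(\delta)$ vanishing on $Z$.
  The derivative $\partial P_j/\partial X_j$ is not a multiple of
  $P_j$, so it does not vanish identically on $Z$. The smooth points
  where all these derivatives are nonzero form a dense open subset
  $Z^\circ$, on which the forms $dP_j$ cut out the tangent space of
  $Z$.

  Suppose that $J$ vanishes on $Z$ for every presentation, every choice
  of $k$ fields and every choice of $k$ of the $P_j$. Then the matrix
  $(\xi_iP_j)$ has rank less than $k$ on $Z^\circ\setminus\Sigma_\cF$,
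  that is,
  \begin{equation}\label{eq:tangent}
    \dim(T_pZ\cap T_p\cL_p)>m
    \qquad\text{for }p\in Z^\circ\setminus\Sigma_\cF.
  \end{equation}
  Near such a point $p$ there is a submersion
  $\pi:(\C^N,p)\to\C^{N-n}$ whose fibers through the points of $\M$ are
  the leaves. (Invert the map
  $(x,y)\mapsto e^{x_1\xi_1}\cdots e^{x_n\xi_n}(y)$, where $y$ ranges
  over an affine subspace through $p$ complementary to $T_p\cL_p$.)
  By~\eqref{eq:tangent} the differential of $\pi|_Z$ has a kernel of
  dimension greater than $m$. By the constant rank theorem, the fibers
  of $\pi|_Z$ have dimension greater than $m$ at a dense set of points
  near $p$. These points belong to $\Sigma_m(Z)$, and so do the points
  of $Z^\circ\cap\Sigma_\cF$. Thus $Z$ lies in the closure of
  $\Sigma_m(Z)$, a contradiction.
\end{proof}

\subsection{Main statement}

\begin{Prop}\label{prop:approx}
  Let $Z\subset\M$ have size at most $\delta$, and let $\psi$ be a
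  $(\lambda,\delta)$-chart with
  $\dist(\psi(B_1),\Sigma_m(Z))\ge e^{-\delta}$. There are a number
  $L=\poly(\delta)$ and a complex algebraic set $Y\subset\C^n$, empty
  or of pure dimension $m$, with $\deg Y=\poly(\delta)$, such that for
  all $x\in B_1$,
  \[
    \dist(\psi(x),Z)\le\lambda^L
    \quad\implies\quad\dist(x,Y)\le e^{-\delta}.
  \]
\end{Prop}
\begin{proof}
  We use induction on $\dim Z$, starting from $Z=\emptyset$. The
  hypothesis on $\psi$ passes to subvarieties of $Z$ and to larger
  values of $\delta$. Each of the at most $N+1$ steps replaces $\delta$
  by $\poly(\delta)$, so the final bounds are polynomial.

  By Fact~\ref{fact:heights} we may treat the components of $Z$
  separately, taking the largest $L$ and the union of the sets $Y$. So
  let $Z$ be irreducible over $\K$. If $Z$ lies in the closure of
  $\Sigma_m(Z)$, take $L=2\delta$ and $Y=\emptyset$. Otherwise take
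  $Q=(Q_1,\dots,Q_k)$ and $J$ from Lemma~\ref{lem:tangency}. The
  variety $Z':=Z\cap\{J=0\}$ has smaller dimension and size
  $\poly(\delta)$, so by induction it has its own $L'\ge\delta$ and
  $Y'$. It remains to treat the points $x\in B_1$ for which
  $p:=\psi(x)$ satisfies
  \[
    \dist(p,Z)\le\lambda^L,\qquad\dist(p,Z')>\lambda^{L'}.
  \]
  We choose $L$ last. The polynomial bounds preceding that choice
  depend neither on $L$ nor on $x$.

  \emph{The Jacobian is large.} By the mean value theorem, a polynomial
  $P$ of size $\poly(\delta)$ vanishing on $Z$ satisfies
  \begin{equation}\label{eq:small}
    |P(p)|\le\lambda^{L-\poly(\delta)}.
  \end{equation}
  Apply Lemma~\ref{lem:loj} with $\theta=\lambda^{L'}$ to the equations
  of $Z$ together with $J$. One of these polynomials has modulus at
  least $\lambda^{\poly(\delta)}$ at $p$. Once $L$ exceeds a suitable
  $\poly(\delta)$, it must be $J$, by~\eqref{eq:small}. In particular
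  $q(p)\ne0$.

  Put $f=Q\circ\psi$, with bound $M$ as in~\eqref{eq:taylor}. Identify
  $\C^k$ with $\C^k\times\{0\}\subset\C^n$, and let
  $\Lambda:\C^k\to\C^k$ be the restriction of the differential of $f$
  at $x$. Then
  \[
    |\det\Lambda|=\frac{t^k|J(p)|}{|q(p)|^{k+1}}
    \ge\lambda^{\poly(\delta)}.
  \]
  Cauchy's estimates on the ball of radius $3$ around $x$ give
  \[
    \|\Lambda\|\le M,\qquad
    |f(x+u)-f(x)-\Lambda u|\le M|u|^2\quad(u\in\C^k,\ |u|\le1).
  \]
  Hence $|\Lambda u|\ge|\det\Lambda|\,M^{1-k}|u|\ge\sigma|u|$, for some
  $\sigma=\lambda^{\poly(\delta)}$ independent of $x$.

  \emph{The Taylor polynomial has a zero nearby.} Put
  $\rho=\min(e^{-\delta},\sigma/(4M))$, so that
  $\rho\ge\lambda^{\poly(\delta)}$. Choose $D=\poly(\delta)$ with
  $M\lambda^D\le\sigma\rho/4$. Using~\eqref{eq:small}, choose
  $L=\poly(\delta)$ so large that also $|f(x)|\le\sigma\rho/4$. For
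  $u\in\C^k$ with $|u|=\rho$ we get
  \[
    |T_Df(x+u)-\Lambda u|\le M\lambda^D+|f(x)|+M\rho^2
    \le\tfrac34\sigma\rho<|\Lambda u|.
  \]
  By Rouch\'e's theorem $T_Df$ has a zero $x+u$ with $|u|<\rho$, which
  is isolated in $x+\C^k$. At this point the set $\{T_Df=0\}$ has
  dimension at most $m$, and hence exactly $m$ since it is given by $k$
  equations. Let $Y$ be the union of $Y'$ and the $m$-dimensional
  components of $\{T_Df=0\}$. It does not depend on $x$, and
  $\deg Y\le\deg Y'+D^k$ by B\'ezout's theorem.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:main-proofs}

\subsection{A random polydisc}

All three theorems will follow from the next statement.

\begin{Prop}\label{prop:polydiscs}
  Let $V$ and $\cB=\phi(B)$ be as in the main theorems, let
  $0\le m\le n$ and put $k=n-m$. Suppose that $\delta_V$, $\log R$ and
  $\log\dist^{-1}(\cB,\Sigma_m(V))$ are at most $\delta$. There are
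  $\poly(\delta)$ polydiscs
  $\Delta=\Delta_z\times\Delta_w\subset\C^m\times\C^k$, each in its own
  unitary coordinates, such that the $\Delta^2$ cover $B^2$ and the
  closures of the $\Delta^{1/2}$ lie in $B$. For each $\Delta$ there is
  a $k$-tuple $G_\Delta$ of complex polynomials vanishing on $V$ such
  that $G_\Delta\circ\phi$ has
  \begin{enumerate}
  \item no zeros on $\bar\Delta_z\times\partial\Delta_w$;
  \item $\poly(\delta)$ zeros, counted with multiplicities, on each
    fiber $\{z\}\times\Delta_w$ with $z\in\Delta_z$.
  \end{enumerate}
\end{Prop}
\begin{proof}
  For $k=0$ any covering by $O(1)$ sufficiently small polydiscs will
  do, so let $k\ge1$. Fix $x_0\in B^2$ and let $\psi(x)=\phi(x_0+tx)$
  be the chart of Lemma~\ref{lem:chart}. In this chart we will find a
  polydisc $\Delta$ centered at the origin, satisfying (1) and (2), with
  $B_\eta\subset\Delta$ and $\Delta^{1/2}\subset B_{1/2}$. Here
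  $\eta=1/\poly(\delta)$ will not depend on $x_0$, so $O(\eta^{-2n})$
  choices of $x_0$ give the required covering.

  \emph{Step 1: reduction to $k$ equations.} Let $P_0,\dots,P_s$ be a
  system of size $\poly(\delta)$ defining $V$. On $\A^k\times\M$
  consider the foliation generated by
  $\partial/\partial a_1,\dots,\partial/\partial a_k$ and $\vxi$, and
  the subvariety $\tilde V$ cut out by $G=(G_1,\dots,G_k)$, where
  \[
    G_i(a,p):=\sum_{j=0}^s a_i^jP_j(p).
  \]
  Let $p\notin\Sigma_m(V)$. The part of
  $\tilde V\cap(\C^k\times\cL_p)$ lying over $V$ has dimension at most
  $k+m=n$. The remaining part has finite fibers over $\cL_p$, so it too
  has dimension at most $n$. Thus
  \[
    \Sigma_n(\tilde V)\subset\C^k\times\Sigma_m(V).
  \]
  The map $\tilde\psi(a,x):=(ta,\psi(x))$ is a
  $(\lambda,\poly(\delta))$-chart for the new foliation. Put
  $F=G\circ\tilde\psi$. Apply Proposition~\ref{prop:approx} to
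  $\tilde V$ and $\tilde\psi$, with $(n+k,n)$ in place of $(n,m)$, and
  apply Lemma~\ref{lem:loj} to $G$ together with the equations of $\M$.
  We obtain $L,E=\poly(\delta)$, with $E\ge1$, such that
  \[
    S:=\{(a,x)\in B_1\subset\C^{k+n}:|F(a,x)|\le\lambda^L\}
  \]
  lies within distance $e^{-\delta}$ of an algebraic set of pure
  dimension $n$ and degree at most $E$.

  Put $b=1/(10n)$ and $\eta=c/E$, where $0<c\le b/4$ is a constant
  fixed below. As $\delta$ is large, $e^{-\delta}\le\eta$. So
  by~\eqref{eq:entropy} the set $S$ is covered by $O(E\eta^{-2n})$
  balls of radius $2\eta$.

  \emph{Step 2: avoiding $S$.} Choose independently a uniformly
  distributed point $a\in B_{1/2}\subset\C^k$, Haar distributed unitary
  coordinates $(z,w)$ on $\C^n$, and a uniformly distributed radius
  $\rho\in[b,2b]$. Put
  \[
    \Delta_z=\{\|z\|_\infty<\eta\},\qquad
    \Delta_w=\{\|w\|_\infty<\rho\},\qquad
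    \Gamma=\{a\}\times\bar\Delta_z\times\partial\Delta_w.
  \]
  Then $B_\eta\subset\Delta$, $\Delta^{1/2}\subset B_{1/2}$ and
  $\Gamma\subset B_1$. A given ball of radius $2\eta$ with center
  $(a',x')$ can meet $\Gamma$ only if
  \[
    |a-a'|\le2\eta,\qquad\|z(x')\|_\infty\le3\eta,\qquad
    \big|\|w(x')\|_\infty-\rho\big|\le2\eta.
  \]
  The first event has probability $O(\eta^{2k})$. The third is
  impossible unless $|x'|\ge b/2$. In that case the second has
  probability $O(\eta^{2m})$, because for $m<n$ the projection to
  $\C^m$ of the uniform measure on the unit sphere of $\C^n$ has
  bounded density. Given $a$ and the coordinates, the third event has
  probability $O(\eta)$. Summing over the balls, the probability that
  $\Gamma$ meets $S$ is
  \[
    O(E\eta^{-2n}\cdot\eta^{2k+2m+1})=O(E\eta)=O(c).
  \]
  Fix $c$ so that this is less than $1$, and fix a choice with
  $\Gamma\cap S=\emptyset$.

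  \emph{Step 3: counting zeros.} Put $G_\Delta=G(ta,\cdot)$, so that
  $G_\Delta\circ\psi=F(a,\cdot)$. We have $|F|>\lambda^L$ on $\Gamma$,
  which gives~(1). By~\eqref{eq:taylor} there is $D=\poly(\delta)$ with
  $|F-T_DF|\le\lambda^L$ on $\Gamma$. By Rouch\'e's theorem, for each
  $z\in\Delta_z$ the maps $F(a,z,\cdot)$ and $T_DF(a,z,\cdot)$ have the
  same finite number of zeros in $\Delta_w$. By B\'ezout's theorem this
  number is at most $D^k$, which gives~(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zeros}}

Apply Proposition~\ref{prop:polydiscs} with $m=0$, so that each
$\Delta$ is a single fiber. A point of $\phi^{-1}(V)\cap\Delta$ is a
zero of $G_\Delta\circ\phi$ of at least the same multiplicity.
Summing~(2) over the polydiscs gives the bound. \qed

\subsection{Proof of Theorem~\ref{thm:cover}}

Apply Proposition~\ref{prop:polydiscs} with $m=n-\codim V$. The map
$G_\Delta\circ\phi$ vanishes on $\phi^{-1}(V)$. Hence each $\Delta$ is
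a Weierstrass polydisc for this set by~(1), and its degree is
$\poly(\delta)$ by~(2). \qed

\section{Proof of Theorem~\ref{thm:count}}
\label{sec:count-proof}

\subsection{Interpolating algebraic points}

\begin{Lem}\label{lem:interpolation}
  Let $\Delta=\Delta_z\times\Delta_w\subset\C^m\times\C^k$ be a
  polydisc. Let $X\subset\Delta$ be an analytic set of pure dimension
  $m$ whose projection to $\Delta_z$ is proper, with $\mu\ge1$ sheets.
  Let $f=(f_0,\dots,f_m)$ be holomorphic near the closure of
  $\Delta^{1/2}$ and bounded there by $e^\delta$, and let
  $\mu,g,h\le\delta$. Then some nonzero $P\in\Z[y_0,\dots,y_m]$ of size
  $\poly(\delta)$ vanishes at every $y\in f(X\cap\Delta^2)$ with
  $[\Q(y):\Q]\le g$ and $h(y)\le h$.
\end{Lem}
\begin{proof}
  Rescale so that $\Delta$ is the unit polydisc. For $j=1,\dots,k$ the
  product
  \[
    W_j(z,\zeta):=\prod_{w:(z,w)\in X}(\zeta-w_j),
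  \]
  defined at first off the branch locus, extends to a monic polynomial
  of degree $\mu$ in $\zeta$ with coefficients holomorphic on
  $\Delta_z$. Its roots lie in the closed unit disc, and
  $W_j(z,w_j)=0$ on $X$. For $|\zeta|=2$ we have
  $|W_j(z,\zeta)|\ge1$, so
  \[
    K_j(z,\zeta,w_j):=
    \frac{W_j(z,\zeta)-W_j(z,w_j)}{(\zeta-w_j)\,W_j(z,\zeta)}
  \]
  is a polynomial in $w_j$ of degree less than $\mu$, with coefficients
  bounded by $4^\mu$. On $X$ it equals $1/(\zeta-w_j)$.

  Let $\varphi$ be holomorphic near the closure of $\Delta^{1/2}$. In
  Cauchy's formula for $\varphi(z,\cdot)$ on the torus
  $|\zeta_1|=\dots=|\zeta_k|=2$, replace each $1/(\zeta_j-w_j)$ by
  $K_j(z,\zeta_j,w_j)$ and expand in powers of $z$. We find that on $X$,
  \begin{equation}\label{eq:expansion}
    \varphi=\sum_{\alpha\in\Z_{\ge0}^m}\
    \sum_{\beta\in\{0,\dots,\mu-1\}^k}
    c_{\alpha\beta}(\varphi)z^\alpha w^\beta,\qquad
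    |c_{\alpha\beta}(\varphi)|\le2^k4^{\mu k}\sup_{\Delta^{1/2}}|\varphi|,
  \end{equation}
  where the $c_{\alpha\beta}$ are linear in $\varphi$.

  For an integer $d\ge1$ let $\cP$ be the set of polynomials in
  $y_0,\dots,y_m$ of degree less than $d$ in each variable, with
  coefficients in $\{0,\dots,2^d-1\}$. It has $2^{d^{m+2}}$ elements.
  By~\eqref{eq:expansion} and Liouville's inequality, there is an
  integer $H=\poly(\delta)$ independent of $d$ such that
  \begin{enumerate}
  \item[(a)] $|c_{\alpha\beta}(P\circ f)|\le2^{Hd}$ for all $P\in\cP$;
  \item[(b)] if $P$ is a difference of two elements of $\cP$ and $y$ is
    as in the statement, then $P(y)=0$ or $|P(y)|\ge2^{-Hd}$.
  \end{enumerate}
  Put $u=3Hd$ and cut the closed disc of radius $2^{Hd}$ into $O(4^u)$
  pieces of diameter at most $2^{-2Hd}$. For $P\in\cP$, record which
  piece contains $c_{\alpha\beta}(P\circ f)$, for all $\beta$ and all
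  $\alpha\in\{0,\dots,u-1\}^m$. The number of possible records is
  $2^{O(\mu^ku^{m+1})}$. This is less than $\#\cP$ if
  $d=C\mu^kH^{m+1}$ with $C$ a large constant.

  Let $P$ be the difference of two distinct polynomials with the same
  record. On $\Delta^2$ we have
  $|z^\alpha w^\beta|\le2^{-|\alpha|-|\beta|}$. Estimating the recorded
  and the remaining terms of~\eqref{eq:expansion} separately gives
  \[
    |P\circ f|=O(2^{-2Hd})+O(2^{Hd-u})=O(2^{-2Hd})
    \quad\text{on }X\cap\Delta^2.
  \]
  For large $C$ this is less than $2^{-Hd}$, and (b) concludes the
  proof.
\end{proof}

\subsection{Finishing the proof}

Let $\delta$ bound all the parameters in Theorem~\ref{thm:count}. Let
$\cW\subset\C^\ell$ be an irreducible $\Q$-variety of size
$\poly(\delta)$ which meets $A(g,h)$ and satisfies
\begin{equation}\label{eq:far}
  \dist(\cB,\Sigma(V,\cW))\ge\e.
\end{equation}
We claim that $\cW\cap A(g,h)$ is covered by $\poly(\delta)$
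irreducible $\Q$-varieties of smaller dimension and of size
$\poly(\delta)$.

First, $\dim\cW\ge1$, since otherwise a point of $\cB\cap V$ mapping to
$\cW$ would lie in $\Sigma(V,\cW)$. Put
\[
  V':=V\cap\Phi^{-1}(\cW),\qquad m:=\min(n,\dim\cW-1).
\]
The size of $V'$ is $\poly(\delta)$ by Fact~\ref{fact:heights}.
Moreover $\Sigma_m(V')\subset\Sigma(V,\cW)$. Indeed, suppose that
$\dim(V'\cap\cL_p)>m$ and that $\Phi$ is finite on $V\cap\cL_p$. Then
$m=\dim\cW-1$, and $\Phi(V'\cap\cL_p)$ is an analytic germ in $\cW$ of
dimension $\dim\cW$. It therefore contains an analytic component of
$\cW$ at $\Phi(p)$.

By~\eqref{eq:far} we may apply Proposition~\ref{prop:polydiscs} to $V'$
and $m$. For each of the resulting polydiscs, the set
$X:=\Delta\cap\{G_\Delta\circ\phi=0\}$ contains
$\Delta\cap\phi^{-1}(V')$. It is given by $n-m$ equations and is proper
over $\Delta_z$, with $\poly(\delta)$ points in each fiber. So it is
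either empty or of pure dimension $m$ with $\poly(\delta)$ sheets.

Choose $m+1$ coordinates of $\C^\ell$ which are algebraically
independent on $\cW$. Let $f$ consist of the corresponding components
of $\Phi\circ\phi$, so that $|f|\le e^{\poly(\delta)}$ on $B$. For each
$\Delta$ with $X\ne\emptyset$, Lemma~\ref{lem:interpolation} gives a
nonzero polynomial $P_\Delta$ in these coordinates, of size
$\poly(\delta)$. It does not vanish identically on $\cW$, and the
varieties $\cW\cap\{P_\Delta=0\}$ cover $\cW\cap A(g,h)$. By
Fact~\ref{fact:heights} their irreducible components over $\Q$ prove
the claim.

Now start from the single variety $\C^\ell$. In each round, discard the
varieties that miss $A(g,h)$ and apply the claim to those remaining
ones that satisfy~\eqref{eq:far}. The dimension drops with every
application, so after at most $\ell+1$ rounds no variety
satisfying~\eqref{eq:far} is left. The resulting collection has the
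properties stated in Theorem~\ref{thm:count}. \qed

\end{document}
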